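\documentclass[reqno]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\def\phi{\varphi}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\ul}{\underline}
\DeclareMathOperator{\arcosh}{arcosh}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of the limit theorems for random walks
associated with hypergeometric functions of type $BC$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
R\"osler's convolutions $*_p$ on the Weyl chamber $C_q^B\subset\R^q$
interpolate the double coset convolutions of the noncompact Grassmannians over
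$\F=\R,\mathbb C,\mathbb H$. Voit proved strong laws of large numbers and a
central limit theorem, with explicit drift and covariance, for the associated
random walks and for biinvariant walks on $GL(q,\F)$. We give a short proof of
these theorems. The Harish-Chandra integral attaches to each point $t$ of the
chamber a probability measure $\mu_t$ on $\R^q$. These measures turn $*_p$ into
ordinary convolution, and their translates by $-t$ form a tight family.
Tightness comes down to the almost sure invertibility of a few matrices, and it
is enough to carry over the limit theorems for sums of i.i.d.\ vectors: by
Slutsky's lemma for convergence in distribution, and by a supermartingale for
almost sure convergence.
\end{abstract}

\section{Introduction}

Let $\F$ be one of $\R,\mathbb C,\mathbb H$, with real dimension
$d\in\{1,2,4\}$. The spherical functions of $GL(q,\F)/U(q,\F)$ and of the
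noncompact Grassmannians $\mathcal G_{p,q}(\F)$, $p>q$, can be expressed by
Heckman-Opdam hypergeometric functions of types $A$ and $BC$; see \cite{HS}.
They live on the Weyl chambers
$$C_q^A:=\{t\in\R^q:\ t_1\ge\dots\ge t_q\},\qquad
C_q^B:=\{t\in C_q^A:\ t_q\ge0\},$$
which parametrize the double cosets. In the $BC$-case, R\"osler \cite{R2}
extended the double coset convolutions to hypergroup convolutions $*_p$ with a
real parameter $p>2q-1$, and R\"osler and Voit \cite{RV} did the same for the
Harish-Chandra integral.

For random walks on these chambers, Voit \cite{V2} obtained two strong laws of
large numbers and a central limit theorem (CLT); see Theorems 2.4, 2.5, 3.5 and
3.6 there, and \cite{V1} for an earlier treatment of type $A$. His proof follows
the method of moment functions from rank one \cite{Z,BH}. It rests on
integrability results for minors of unitary matrices and for determinants on a
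matrix ball. These lead to a uniform second order estimate for the
hypergeometric functions near the trivial character, to a uniform bound for the
difference between the first moment function and the identity, and to two strong
laws for hypergroups from \cite{BH}. We know of no other proof for non-integer
$p$. Later work \cite{AV} builds on these estimates.

The aim of this paper is to prove the same theorems without any of these tools.
The Harish-Chandra integral writes a character, evaluated at $t$, as the Fourier
transform of a probability measure $\mu_t$ on $\R^q$. We use two properties of
these measures.
\begin{enumerate}\itemsep=-1pt
\item[(a)] They intertwine the walk $(\tilde S_k)$ on the chamber with an
ordinary random walk $(Z_k)$ on $\R^q$. This restates the product formula.
\item[(b)] Most of the mass of $\mu_t$ lies within a fixed distance of $t$. This
follows from Gaussian elimination and compactness.
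\end{enumerate}
They show at once that $\tilde S_k$ and $Z_k$ have the same limit distributions.
The main observation is that they also give the strong laws, although (b) comes
with no rate and no integrability: the probability that $(\tilde S_k)$ ever
leaves a slightly widened tube is at most twice the probability that $(Z_k)$
ever leaves the tube itself (Lemma \ref{maximal}).

Apart from textbook facts, we quote only the product formula and the
Harish-Chandra integral, which are needed already to describe the walks and the
constants. No result of \cite{V2} is used. The auxiliary uniform estimates of
that paper, which are of independent interest, are not reproved. Our argument
also covers the endpoint $p=2q-1$, apart from one case where the CLT is false,
and the Grassmannians with $q<p<2q-1$.

Several ideas below have a history. On groups, the comparison of Cartan and
Iwasawa components is the classical route to such theorems; see
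\cite{Vi,BL,BQ}. For biinvariant matrices, Newman \cite{N} computed the Lyapunov
exponents from the Iwasawa component. Reddy \cite{Re} derived the CLT on
$GL(q,\R)$ and $GL(q,\mathbb C)$ by comparison with an i.i.d.\ sum, using the
simplicity of the Lyapunov spectrum and logarithmic moments of minors. Shen
\cite{S} has a comparison of this kind for $p$-adic groups. These arguments work
with products of group elements, which are not available for non-integer $p$.
The map $t\mapsto\mu_t$ is a normalized Abel transform, and the closeness of
$\mu_t$ to $t$ appears, with integrable error terms, in Sections 5 and 6 of
\cite{V2}. The conjugation of triangular matrices in Lemma \ref{gauss} is a
device of Harish-Chandra; see \cite[Ch.~IV]{H}. Finally, Lemma \ref{maximal} was
suggested by the theory of intertwined Markov kernels \cite{RP,DF} and by
Ottaviani's inequality.

\medskip

The plan is as follows. Sections 2 and 3 state the theorems for types $A$ and
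$BC$. Section 4 contains the matrix analysis, and Section 5 derives (a) and (b).
The limit theorems are proved in Section 6, for both types at once.

We write $U:=U(q,\F)$, $du$ for its normalized Haar measure, and
$\ul t:=\diag(t_1,\dots,t_q)$. The Euclidean norm on $\F^q$ is $|\cdot|$, the
operator norm is $\|\cdot\|$, and the maximum norm on $\R^q$ is
$\|\cdot\|_\infty$. The decreasing vector of singular values of a matrix $a$ is
$\sigma_{sing}(a)$. Functions act on vectors componentwise.

\section{Limit theorems for root systems of type $A$}

Let $X_1,X_2,\dots$ be i.i.d.\ matrices in $GL(q,\F)$ with a $U$-biinvariant
law, let $\nu\in M^1(C_q^A)$ be the law of $\ln\sigma_{sing}(X_1)$, and put
$$\tilde S_k:=\ln\sigma_{sing}(X_1\cdots X_k),\qquad \tilde S_0:=0.$$
Denote by $\delta_t*\delta_s$ the law of
$\ln\sigma_{sing}(e^{\ul t}ue^{\ul s})$ under $du$, and put
$\delta_t*\nu:=\int\delta_t*\delta_s\,d\nu(s)$. By biinvariance,
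\begin{equation}\label{walk}
P(\tilde S_{k+1}\in\cdot\mid\tilde S_0,\dots,\tilde S_k)
=\delta_{\tilde S_k}*\nu .
\end{equation}

Let $\Delta_r$ be the $r$-th leading principal minor (in the sense of
Dieudonn\'e for $\F=\mathbb H$), with $\Delta_0:=1$. For $a\in GL(q,\F)$ define
$H(a)\in\R^q$ by
$$H_r(a):=\frac12\ln\frac{\Delta_r(a^*a)}{\Delta_{r-1}(a^*a)}
\qquad(r=1,\dots,q).$$
Let $\mu_t$ be the law of
\begin{equation}\label{Y-A}
Y(t,u):=H(e^{\ul t}u)
\end{equation}
under $du$, and put $\rho_r:=\frac d2(q+1-2r)$. For $\lambda\in\mathbb C^q$ and
$s,t\in C_q^A$, the spherical functions $\phi_\lambda$ satisfy the
Harish-Chandra formula and the product formula
\begin{align}
\phi_\lambda(t)&=\int_{\R^q}e^{\langle i\lambda-\rho,z\rangle}\,d\mu_t(z),
\label{HC}\\
\phi_\lambda(t)\phi_\lambda(s)&=\int\phi_\lambda\,d(\delta_t*\delta_s);
\label{product}
\end{align}
see \cite[Ch.~IV]{H} and \cite[Section 3]{RV}.

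The moment functions of \cite{V2} are the derivatives of
$\lambda\mapsto\phi_{-i\rho-i\lambda}(t)$ at $0$. By (\ref{HC}) they are the
moments of $\mu_t$. With $z$ a row vector, those of order one and two are
\begin{equation}\label{moments}
m_{\bf 1}(t):=\int z\,d\mu_t(z),\qquad
m_{\bf 2}(t):=\int z^{\top}z\,d\mu_t(z).
\end{equation}
For $j=1,2$ we say that $\nu$ has \emph{moments of order $j$} if $m_{\bf j}$ is
$\nu$-integrable. By Lemma \ref{moment-lemma} below this is the same as
$\int\|t\|_\infty^j\,d\nu(t)<\infty$. The dispersion and the covariance matrix
of $\nu$ are
\begin{equation}\label{constants}
m_{\bf 1}(\nu):=\int m_{\bf 1}\,d\nu,\qquad
\Sigma^2(\nu):=\int m_{\bf 2}\,d\nu-m_{\bf 1}(\nu)^{\top}m_{\bf 1}(\nu).
\end{equation}

\begin{theorem}[Voit]\label{thm-a}
For the walk $(\tilde S_k)$ on $C_q^A$ the following holds as $k\to\infty$.
\begin{enumerate}\itemsep=-1pt
\item[\rm(1)] Under first moments of $\nu$,
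$\tilde S_k/k\to m_{\bf 1}(\nu)$ almost surely.
\item[\rm(2)] Under second moments,
$k^{-\epsilon}(\tilde S_k-k\,m_{\bf 1}(\nu))\to0$ almost surely for each
$\epsilon>1/2$.
\item[\rm(3)] Under second moments, the law of
$k^{-1/2}(\tilde S_k-k\,m_{\bf 1}(\nu))$ tends weakly to $N(0,\Sigma^2(\nu))$.
\end{enumerate}
\end{theorem}

\section{Limit theorems for root systems of type $BC$}

Let $q\ge1$, and let $p$ be a real number with $p\ge2q-1$ or an integer with
$p>q$. We exclude the single case $p=q=d=1$; see Remark \ref{exception}.

We need a probability measure $\pi_p$ on the ball
$B_q:=\{w\in M_q(\F):\|w\|\le1\}$; it is called $m_p$ in \cite{V2}. For
$p>2q-1$, it has a Lebesgue density proportional to
$$\Delta_q(I-w^*w)^{d(p-2q+1)/2-1}.$$
For integers $p$, it is the law of the upper left $q\times q$ block of a Haar
distributed element of $U(p,\F)$. The two descriptions agree for integers
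$p\ge2q$ by \cite[Lemma 2.1]{R2}, and $\pi_{2q-1}$ is the degenerate limit
measure of \cite[Section 3.5]{R1}.

For $s,t\in C_q^B$, the convolution $\delta_t*\delta_s=\delta_t*_p\delta_s$ is
the law of
$$\arcosh\sigma_{sing}(\sinh\ul t\;w\,\sinh\ul s+\cosh\ul t\;v\,\cosh\ul s)$$
under $dv\,d\pi_p(w)$ on $U\times B_q$. The random walk with law
$\nu\in M^1(C_q^B)$ is the Markov chain $(\tilde S_k)$ with $\tilde S_0=0$ and
transitions (\ref{walk}). For integers $p>q$, it is the radial part of an
invariant random walk on $\mathcal G_{p,q}(\F)$.

Now let $\mu_t$ be the law of
\begin{equation}\label{Y-BC}
Y(t,u,w):=H(c(t,w)u),\qquad c(t,w):=\cosh\ul t+w^*\sinh\ul t,
\end{equation}
under $du\,d\pi_p(w)$; the matrix $c(t,w)$ is invertible by Lemma \ref{ball}.
Put $\rho_r:=\frac d2(p+q+2-2r)-1$ and consider the hypergeometric functions
$$\phi_\lambda(t):=F_{BC}(i\lambda,k_p;t),\qquad
k_p:=\bigl(d(p-q)/2,\ (d-1)/2,\ d/2\bigr).$$
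\emph{With these definitions, (\ref{HC}) and (\ref{product}) hold for all
$\lambda\in\mathbb C^q$ and $s,t\in C_q^B$.} For $p>2q-1$ these are
\cite[Theorem 2.4]{RV} and \cite[Theorem 4.1]{R2}, and $p=2q-1$ is their limit
case \cite[Remark 2.6]{RV}. For integers $p>q$ they are the usual formulas for
spherical functions, as written out in \cite[Section 2]{R2} and in Theorem 2.1
and the proof of Corollary 2.2 of \cite{RV}. The condition $p\ge2q$ serves there
only to compute the density of $\pi_p$. (These sources use $SO(q)$ in place of
$U$ if $\F=\R$. This gives the same integrals: multiply $u$, respectively $v$
and $w$, on the right by $\diag(1,\dots,1,-1)$.)

Moments, $m_{\bf 1}(\nu)$ and $\Sigma^2(\nu)$ are defined as in Section 2, by
(\ref{moments}) and (\ref{constants}). Again they are those of \cite{V2}.

\begin{theorem}[Voit, for $p>2q-1$]\label{thm-bc}
For the walk $(\tilde S_k)$ on $(C_q^B,*_p)$ the following holds as
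$k\to\infty$.
\begin{enumerate}\itemsep=-1pt
\item[\rm(1)] Under first moments of $\nu$,
$\tilde S_k/k\to m_{\bf 1}(\nu)$ almost surely.
\item[\rm(2)] Under second moments,
$k^{-\epsilon}(\tilde S_k-k\,m_{\bf 1}(\nu))\to0$ almost surely for each
$\epsilon>1/2$.
\item[\rm(3)] Under second moments, the law of
$k^{-1/2}(\tilde S_k-k\,m_{\bf 1}(\nu))$ tends weakly to $N(0,\Sigma^2(\nu))$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{exception}
For $p=q=d=1$ we have $\mu_t=(\delta_t+\delta_{-t})/2$ and $m_{\bf 1}\equiv0$.
As $\tilde S_k\ge0$, part (3) then fails for every $\nu\ne\delta_0$ with second
moments. So this case has to be excluded.
\end{remark}

\section{Two lemmas from matrix analysis}

The Gram-Schmidt procedure gives $a=k\,e^{\ul{H(a)}}\,n$ with $k\in U$ and $n$
upper triangular with unit diagonal. Such an $n$ maps the set
$E_r:=\{x\in\F^q:\ x_r=1,\ x_j=0\text{ for }j>r\}$ onto itself. Hence
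$e^{H_r(a)}=\min_{x\in E_r}|ax|$. For $b\in GL(q,\F)$ and $x\ne0$, the ratio
$|bax|/|ax|$ lies between $\|b^{-1}\|^{-1}$ and $\|b\|$. Therefore
\begin{equation}\label{lipschitz}
\|H(ba)-H(a)\|_\infty\le\ell(b):=\ln\max(\|b\|,\|b^{-1}\|).
\end{equation}

\begin{lemma}\label{gauss}
For almost every $u\in U$,
$\ \sup_{t\in C_q^A}\|H(e^{\ul t}u)-t\|_\infty<\infty$.
\end{lemma}

\begin{proof}
A Haar distributed $u$ arises from a standard Gaussian matrix $g$ as $g=ub$ with
$b$ upper triangular. The leading $r\times r$ blocks satisfy
$g_{[r]}=u_{[r]}b_{[r]}$, so all $u_{[r]}$ are almost surely invertible. In that
case Gaussian elimination gives $u=vn$, with $v$ invertible and lower triangular,
and $n$ upper triangular with unit diagonal. Now
$$e^{\ul t}u=(e^{\ul t}ve^{-\ul t})\,e^{\ul t}n
\qquad\text{and}\qquad H(e^{\ul t}n)=t.$$
The nonzero entries of $e^{\ul t}v^{\pm1}e^{-\ul t}$ are
$e^{t_i-t_j}(v^{\pm1})_{ij}$ with $i\ge j$, and $e^{t_i-t_j}\le1$ on $C_q^A$.
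Thus $\ell(e^{\ul t}ve^{-\ul t})$ is bounded in $t$, and (\ref{lipschitz})
applies.
\end{proof}

\begin{lemma}\label{ball}
\begin{enumerate}\itemsep=-1pt
\item[\rm(1)] For $t\in C_q^B$ and $w\in B_q$, the matrix $c(t,w)$ is invertible
and $\ell(c(t,w))\le t_1$.
\item[\rm(2)] For $\pi_p$-almost every $w$,
$\ \sup_{t\in C_q^B}\ell(c(t,w)e^{-\ul t})<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $|x|=1$, the norm $|c(t,w)x|$ lies between the two numbers
$|\cosh\ul t\,x|\mp|\sinh\ul t\,x|$. Their product is $1$, and the larger one is
at most $e^{t_1}$.

(2) First, $I+w$ is almost surely invertible. For $p>2q-1$ this is clear, as
$\|w\|<1$ almost surely. For integers $p$, the determinant of $I+w$ as a real
linear map is a real-analytic function on $U(p,\F)$. Each component of this
group contains a matrix with upper left block $w=I$; here we use that $p>q$ if
$\F=\R$. So the zeros of this function form a null set.

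Fix $w$ with $I+w$ invertible. We have
$$c(t,w)e^{-\ul t}=(I+w^*\tau)(I+\tau)^{-1}
\qquad\text{with}\qquad\tau=\tanh\ul t.$$
The diagonal matrices $\tau$ with entries in $[0,1]$ form a compact set, and
$\ell$ is continuous on $GL(q,\F)$. It thus suffices to show that $I+w^*\tau$ is
invertible for all these $\tau$. If $x=-w^*\tau x$, then $|x|\le|\tau x|$, which
forces $\tau x=x$. Hence $(I+w^*)x=0$ and $x=0$.
\end{proof}

\section{Concentration of the representing measures}

From now on we treat both types together. Let $C$ be the chamber, and let
$\omega$ stand for the random element $u$ in (\ref{Y-A}) or $(u,w)$ in
(\ref{Y-BC}). Thus $Y$ is continuous, $Y(t,\omega)$ has law $\mu_t$, and
$\mu_0=\delta_0$. For $\nu\in M^1(C)$ put $\mu_\nu:=\int\mu_t\,d\nu(t)$.
Ordinary convolution on $\R^q$ is denoted by $\star$.

\begin{proposition}\label{kernel}
\begin{enumerate}\itemsep=-1pt
\item[\rm(1)] $\int\mu_x\,d(\delta_t*\nu)(x)=\mu_t\star\mu_\nu$ for $t\in C$ and
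$\nu\in M^1(C)$.
\item[\rm(2)] $\|Y(t,\omega)\|_\infty\le\|t\|_\infty$ for all $t$ and $\omega$.
\item[\rm(3)] $D(\omega):=\sup_{t\in C}\|Y(t,\omega)-t\|_\infty$ is almost
surely finite.
\end{enumerate}
\end{proposition}

\begin{proof}
By (\ref{HC}), the Fourier transform of $\mu_t$ at $\lambda\in\R^q$ is
$\phi_{\lambda-i\rho}(t)$. By (\ref{product}), both sides of (1) therefore have
the transform $\phi_{\lambda-i\rho}(t)\int\phi_{\lambda-i\rho}\,d\nu$.

Part (2) follows from (\ref{lipschitz}) and $H(u)=0$, because
$\ell(e^{\ul t})=\|t\|_\infty$ and $\ell(c(t,w))\le\|t\|_\infty$.

Part (3) for type $A$ is Lemma \ref{gauss}. For type $BC$, (\ref{lipschitz})
gives
$$\|Y(t,u,w)-t\|_\infty\le\ell(c(t,w)e^{-\ul t})+\|H(e^{\ul t}u)-t\|_\infty,$$
and Lemmas \ref{gauss} and \ref{ball}(2) bound the right hand side.
\end{proof}

Fix $R>0$ with $P(D\le R)\ge3/4$. Then the cubes
$V_t:=\{z:\|z-t\|_\infty\le R\}$ satisfy
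\begin{equation}\label{tight}
\mu_t(V_t)\ge3/4\qquad(t\in C).
\end{equation}

\begin{lemma}\label{moment-lemma}
For $j=1,2$, the function $m_{\bf j}$ is $\nu$-integrable if and only if
$\int\|t\|_\infty^j\,d\nu(t)<\infty$. In this case $\mu_\nu$ has finite $j$-th
moments and mean $m_{\bf 1}(\nu)$. If $j=2$, its covariance matrix is
$\Sigma^2(\nu)$.
\end{lemma}

\begin{proof}
If $\int\|t\|_\infty^j\,d\nu<\infty$, all claims follow from Proposition
\ref{kernel}(2) and Fubini's theorem. For the converse, choose an index $r$ and
a sign with $\pm t_r=\|t\|_\infty$. Then $\pm z_r\ge\|t\|_\infty-R$ on $V_t$,
and $\pm z_r\ge-\|t\|_\infty$ on the support of $\mu_t$. With (\ref{tight}) and
Jensen's inequality we get
$$\tfrac12\|t\|_\infty-R\le\|m_{\bf 1}(t)\|_\infty
\le(\operatorname{tr}m_{\bf 2}(t))^{1/2},$$
which proves the converse for both values of $j$.
\end{proof}

\section{Proof of the limit theorems in both cases}

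Let $\nu\in M^1(C)$ be arbitrary. Let $(Z_k)_{k\ge0}$ be the ordinary random walk
on $\R^q$ with $Z_0=0$ and i.i.d.\ increments of law $\mu_\nu$.

\begin{lemma}\label{maximal}
For all $c_k\in\R^q$ and $r_k\in[0,\infty]$,
$$P\bigl(\|\tilde S_k-c_k\|_\infty>r_k+R\text{ for some }k\bigr)
\le2\,P\bigl(\|Z_k-c_k\|_\infty>r_k\text{ for some }k\bigr).$$
\end{lemma}

\begin{proof}
Put
$$h_k(z):=P\bigl(\|z+Z_j-c_{k+j}\|_\infty>r_{k+j}\text{ for some }j\ge0\bigr),
\qquad M_k:=\int h_k\,d\mu_{\tilde S_k}.$$
Dropping $j=0$ and conditioning on $Z_1$, we obtain
$h_k(z)\ge\int h_{k+1}(z+y)\,d\mu_\nu(y)$. Hence, by (\ref{walk}) and
Proposition \ref{kernel}(1),
$$E(M_{k+1}\mid\tilde S_0,\dots,\tilde S_k)
=\int h_{k+1}\,d(\mu_{\tilde S_k}\star\mu_\nu)\le M_k .$$
So $(M_k)$ is a nonnegative supermartingale with $M_0=h_0(0)$. If
$\|\tilde S_k-c_k\|_\infty>r_k+R$, then $h_k=1$ on $V_{\tilde S_k}$, and
$M_k\ge1/2$ by (\ref{tight}). By the maximal inequality for nonnegative
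supermartingales, this happens for some $k$ with probability at most $2h_0(0)$.
\end{proof}

\begin{proposition}\label{transfer}
Let $c_k\in\R^q$ and $0<b_k\to\infty$.
\begin{enumerate}\itemsep=-1pt
\item[\rm(1)] If $(Z_k-c_k)/b_k\to0$ almost surely, then
$(\tilde S_k-c_k)/b_k\to0$ almost surely.
\item[\rm(2)] If $(Z_k-c_k)/b_k$ converges in distribution, then
$(\tilde S_k-c_k)/b_k$ converges to the same limit.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $\eta>0$. Apply Lemma \ref{maximal} with $r_k=\infty$ for $k<N$ and
$r_k=\eta b_k$ for $k\ge N$. The right hand side tends to $0$ as $N\to\infty$.
Thus, almost surely, $\|\tilde S_k-c_k\|_\infty\le\eta b_k+R$ for all large $k$.
As $\eta$ was arbitrary, (1) follows.

(2) Take $\omega$ independent of the walk. The law of $Y(\tilde S_k,\omega)$ is
$E\mu_{\tilde S_k}$. By (\ref{walk}) and Proposition \ref{kernel}(1),
$E\mu_{\tilde S_{k+1}}=(E\mu_{\tilde S_k})\star\mu_\nu$, so this is the law of
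$Z_k$. Moreover,
$$\|Y(\tilde S_k,\omega)-\tilde S_k\|_\infty/b_k\le D(\omega)/b_k\to0$$
almost surely, and Slutsky's lemma gives the claim.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm-a} and \ref{thm-bc}]
By Lemma \ref{moment-lemma}, the increments of $(Z_k)$ have mean
$m_{\bf 1}(\nu)$ and, in parts (2) and (3), covariance matrix $\Sigma^2(\nu)$.
So the three statements hold with $Z_k$ in place of $\tilde S_k$: (1) is
Kolmogorov's strong law, (2) follows from Kolmogorov's variance criterion since
$\sum k^{-2\epsilon}<\infty$, and (3) is the classical CLT. Now apply
Proposition \ref{transfer} with $c_k=k\,m_{\bf 1}(\nu)$ and
$b_k=k,\ k^\epsilon,\ \sqrt k$ respectively.
\end{proof}

\begin{remark}
The statements of \cite{V2} on the position of the drift and the rank of the
covariance also follow quickly. As $C$ is a closed cone, the strong law gives
$m_{\bf 1}(\nu)\in C$. Next, a vector $\xi$ lies in the kernel of
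$\Sigma^2(\nu)$ if and only if $\langle\xi,\cdot\rangle$ is constant on
$\supp\mu_\nu$. Let $u$ run through the permutation matrices and, for type $BC$,
let $w$ run through the diagonal matrices with entries $\pm1$, which lie in
$\supp\pi_p$. Then $Y(t,\omega)$ runs through the Weyl group orbit of $t$. Hence
$\supp\mu_\nu$ contains this orbit for every $t\in\supp\nu$.

For type $BC$, a nonzero orbit spans $\R^q$ affinely, so $\Sigma^2(\nu)$ is
positive definite unless $\nu=\delta_0$. For type $A$, put
$L:=\R\cdot(1,\dots,1)$. If $\supp\nu\subset L$, then $\mu_\nu=\nu$ and the rank
is at most $1$. Otherwise the kernel is contained in $L$. Since
$\sum_rY_r(t,u)=\sum_rt_r$, the rank is then $q-1$ if $\sum_rt_r$ is
$\nu$-almost surely constant, and $q$ if it is not.
\end{remark}

\end{document}
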